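\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\tC}{\widetilde C}
\title{Heir-equations and the classification of nonclassical symmetries in arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nucci obtained nonclassical symmetries from special solutions of heir-equations, and produced examples by letting the infinitesimals depend on $u$ alone. We find all such special solutions for the equations $u_t=u_n+R(u,u_1,\dots,u_{n-1})$, where $u_j=\pa_x^ju$, $n\ge3$ and $R$ is any analytic function. Apart from two third order families of Schwarzian KdV type, the infinitesimals of a non-Lie symmetry with nonzero time component necessarily depend on $u$ alone, and an equation has finitely many such symmetries. We list all equations which have one. None of them is polynomial in the derivatives. The same rigidity holds for $n=2$ outside an explicit set of nonlinearities.
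\end{abstract}

\section{Introduction}

The nonclassical method of Bluman and Cole \cite{BC} looks for vector fields which leave an equation invariant jointly with their own invariant surface condition. Its determining equations are nonlinear. For an evolution equation, finding the fields with zero time component is equivalent to solving the equation itself \cite{ZL,KP08}. The classification problem therefore concerns the \emph{regular} fields
\begin{equation}\label{Q}
Q=\pa_t+\xi(t,x,u)\pa_x+\eta(t,x,u)\pa_u .
\end{equation}

Heir-equations were introduced by Nucci \cite{N94}. Their relation with generalized conditional symmetries is explained in \cite{Goard,KP11}. In \cite{N03} she showed that the symmetries (\ref{Q}) correspond to special solutions of one heir-equation, and she derived infinite families of second and third order equations which admit one. For this she assumed that $\xi$ and $\eta$ depend on $u$ only. She suggested that the truly nonclassical symmetries should be sought among the isolated solutions of this kind, and asked how their existence can be decided a priori.

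The complete classifications known to us concern low order equations in which the dependence on the derivatives is prescribed. Examples are $u_t=u_{xx}+R(u)$ \cite{CM,AHB} (see \cite{HN} for the heir-equation approach), reaction-diffusion-convection equations \cite{CSP}, linear second order equations \cite{P08} and Burgers' equation \cite{PP}. They show that Nucci's assumption can lose symmetries. For instance, $u_t=u_{xx}-u^3$ admits $\pa_t-3x^{-1}\pa_x-3ux^{-2}\pa_u$ \cite{CM}, and the symmetries of Burgers' equation involve three arbitrary solutions of the heat equation. The inverse problem, of constructing equations with a given conditional symmetry, was studied in \cite{Y,LRT}.

In this paper we treat the whole class
\begin{equation}\label{pde}
u_t=K:=u_n+R(u,u_1,\dots,u_{n-1}),\qquad u_j=\pa_x^ju,
\end{equation}
which contains Examples 1 and 3 of \cite{N03}, with no assumption on the form of $\xi$ and $\eta$. For $n\ge3$ we prove that Nucci's suggestion is correct up to two explicit exceptions, and we determine all equations with a non-Lie symmetry.

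Section 2 states the results. Section 3 studies the linear part of the heir-equation, and section 4 completes the proofs. Examples are given in section 5, and open questions in section 6.

\section{Heir-equations and statement of the results}

All functions are holomorphic on polydiscs, which we shrink when necessary. Real analytic equations are covered by complexification. For a function, ``$\neq0$'' means ``not identically zero''. We write $p=u_1$, $R_j=\pa R/\pa u_j$, and $D$ for the total $x$-derivative.

A field $Y=\xi\pa_x+\eta\pa_u$ has the characteristic $\varphi=\eta-\xi p$. It acts on functions of the jet variables through its prolongation, whose coefficients are $\eta^{[k]}=D^k\varphi+\xi u_{k+1}$. Put
\begin{equation}
\rho(Y)F=Y(F)-(\eta_u-\xi_up-nD\xi)F,\qquad C(Y)=\rho(Y)K .
\end{equation}
The function $C(Y)$ is linear in $Y$ and does not involve $u_n$.

The heir-equation of order $n$ is the condition that a constraint $u_n=\Omega(t,x,u,\dots,u_{n-1})$ be preserved by (\ref{pde}). Following \cite{N03}, write $Q=\pa_t+X$ and take $\Omega=\varphi-R$, so that the constraint is $K=\varphi$. On the constraint we have $u_t=\varphi$, hence $D_t(K-\varphi)=\rho(X)(K-\varphi)-\varphi_t$. Since $\rho(X)\varphi=n\varphi D\xi$, the heir-equation becomes $C(X)=\varphi_t+n\varphi D\xi$, that is,
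\begin{equation}\label{det}
C(X)=\eta_t+n\xi_x\eta+\bigl(n(\xi_u\eta-\xi\xi_x)-\xi_t\bigr)p-n\xi\xi_u\,p^2 .
\end{equation}

For a function $\tau(t)$, the prolongation of $\tau Q$ applied to $u_t-K$ gives, on (\ref{pde}),
\[
\tau\bigl(\varphi_t+nKD\xi-C(X)\bigr)+\tau'(\varphi-K).
\]
Setting $K=\varphi$ shows that (\ref{det}) is exactly the condition of Bluman and Cole. When (\ref{det}) holds, the expression equals $(n\tau D\xi-\tau')(K-\varphi)$. The time component of a Lie point symmetry of (\ref{pde}) depends on $t$ only \cite{Mag}. Hence a nonclassical symmetry $Q$ is \emph{non-Lie}, i.e.\ not a multiple of a Lie point symmetry, if and only if
\begin{equation}\label{nonlie}
\xi_u\ne0\quad\text{or}\quad\xi_{xx}\neq0 .
\end{equation}

The class (\ref{pde}) is preserved by the changes of variable $u\to\tilde u(u)$. These multiply $K$, $C(Y)$ and $p$ by $\tilde u'$.

Given functions $v(u)$ and $f(u)$ with $v'\ne0$, define
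\begin{align*}
&\cD=\frac fp D,\quad z_j=\cD^j\Bigl(\frac fp-v\Bigr)\ \ (j\ge0),\quad \chi=f^{-n}, &&\text{if } f\neq0,\\
&\cD=\frac1pD,\quad z_0=u,\quad z_j=\cD^j\Bigl(\frac1{v'p}\Bigr)\ \ (j\ge1),\quad\chi=v', &&\text{if } f=0 .
\end{align*}

\begin{theorem}\label{T1}
Let $n\ge3$. The field (\ref{Q}) is a non-Lie nonclassical symmetry of (\ref{pde}) if and only if one of the following holds.

{\rm(a)} $Q=\pa_t+v(u)\pa_x+f(u)\pa_u$ with $v'\ne0$, and for some function $\Psi$ the equation is
\begin{equation}\label{fam}
u_t=f-vu_x-\chi\,u_x^{n+1}\bigl(z_{n-1}-\Psi(z_0,\dots,z_{n-2})\bigr).
\end{equation}

{\rm(b)} $n=3$ and, after a change of $u$, the equation is
\begin{equation}\label{schw}
u_t=u_{xxx}-\frac{3u_{xx}^2}{2(u_x-s)}+c_3(u_x-s)^3+c_1(u_x-s)+q(u).
\end{equation}
Here $c_1,c_3$ are constants, and either $s=c_3=0$ and $q$ is a polynomial of degree at most two, or $s=1$ and $q$ is constant. The symmetry is $Q=\pa_t+\xi\pa_x+(s\xi+q)\pa_u$, where $\xi(t,x)$ is any solution with $\xi_{xx}\neq0$ of
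\begin{equation}\label{kdv}
\xi_t=\xi_{xxx}-3\xi\xi_x-2c_1\xi_x .
\end{equation}

On a given domain an equation has only finitely many symmetries of type {\rm(a)}. The equations (\ref{schw}) have none of that type.
\end{theorem}

The symmetries in (b) reflect the known fact that the Schwarzian derivative maps the Schwarzian KdV equation to the KdV equation \cite{W}. The point of the theorem is that nothing else occurs.

\begin{theorem}\label{T2}
Let $n=2$. Suppose that there is no open set of values of $u$ on which
\begin{equation}\label{excl}
R_{pppp}=\kappa\,(\alpha+\beta p)^{-3}(b-ap)^{-2}
\end{equation}
with $\kappa,\alpha,\beta,a,b$ independent of $p$ ($\kappa=0$ is allowed). Then the non-Lie symmetries (\ref{Q}) are exactly those described in {\rm(a)}, and they are finite in number.
\end{theorem}

Formula (\ref{fam}) is the easy part. For $n=2,3$ and $f\neq0$ it describes the families of \cite{N03}. It follows by using differential invariants, as in \cite{Y,LRT}. The field $X=v\pa_x+f\pa_u$ commutes with $\cD$ and annihilates every $z_j$. Moreover,
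\[
\rho(X)(\chi p^{n+1})=0,\qquad z_{n-1}=-\frac{u_n}{\chi p^{n+1}}+\text{terms of lower order}.
\]
Equation (\ref{det}) reads $\rho(X)(K-\varphi)=0$. It therefore says that $(K-\varphi)/(\chi p^{n+1})+z_{n-1}$, which depends on the $n$ variables $u,\dots,u_{n-1}$, is an invariant of $X$. Such an invariant is a function of $z_0,\dots,z_{n-2}$, and this gives (\ref{fam}).

\section{The linear part of the heir-equation}

The nonlinear terms in (\ref{det}) affect only the coefficients of $1$, $p$ and $p^2$. We use the remaining conditions, which are linear, to place $X$ in a finite-dimensional space.

In this section $Y$ and $W$ are fields independent of $t$. The prolongation of $Y$ multiplies $du-p\,dx$ by $\eta_u-\xi_up$, and it multiplies $dx$ by $D\xi$ modulo contact forms. Hence $\rho$ is a representation, and
\begin{equation}\label{coc}
C([Y,W])=\rho(Y)C(W)-\rho(W)C(Y).
\end{equation}
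Also $C(\pa_x)=0$, and $C$ commutes with $\pa_x$. For $m=\sum m_j(x,u)p^j$, the coefficient of $p^j$ in $\rho(Y)m$ is
\begin{multline}\label{rho}
(n+2-j)\xi_um_{j-1}+Y(m_j)\\
+\bigl((j-1)\eta_u+(n-j)\xi_x\bigr)m_j+(j+1)\eta_xm_{j+1}.
\end{multline}

Let $\cU$ be the space of all $Y$ such that $C(Y)=\sum_{j=0}^3C_j(Y)p^j$, with coefficients depending on $x,u$ only. Put
\[
\cV=\{Y\in\cU:\ C_3(Y)=0\},\qquad \cV_0=\{Y\in\cV:\ \xi_u=0\}.
\]
By (\ref{det}), $X$ belongs to $\cV$ for every $t$. By (\ref{coc}) and (\ref{rho}) we have $[\cV_0,\cU]\subset\cU$, and for $Y\in\cV_0$, $W\in\cU$,
\begin{equation}\label{C3}
C_3([Y,W])=\bigl(Y+2\eta^Y_u+(n-3)\xi^Y_x\bigr)C_3(W)-(n-1)\,\xi^W_u\,C_2(Y).
\end{equation}
In particular, $\ad Y$ preserves $\cV$ if $Y\in\cV_0$ and $C_2(Y)=0$.

For $n\ge3$ we put $B=R_{n-1}$. Differentiating $C(Y)$ with respect to $u_{n-1}$ gives, for $Y\in\cU$,
\begin{equation}\label{B}
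nD(\eta_u-\xi_up)-\tbinom n2D^2\xi+Y(B)+B\,D\xi=0 .
\end{equation}

\begin{lemma}\label{L1}
Suppose that $\dim\cU=\infty$. If $n=2$, then (\ref{excl}) holds for every $u$. If $n\ge3$, then all elements of $\cU$ have $\xi_u=0$, and after a change of $u$ one of the following holds:

{\rm(I)} $B=B(u,p)$ is a polynomial in $p$;

{\rm(II)} $B=-nu_2/(p-s)+\widehat B(u,p)$ with $s\in\{0,1\}$, and all elements of $\cU$ have $\eta=s\xi+\omega(u-sx)$ for some function $\omega$.
\end{lemma}

\begin{proof}
The space $\cU$ is defined by a linear system for $\xi,\eta$, in which $p,u_2,\dots$ are parameters. A linear system with no complex characteristic covector at some point is of finite type, and so its solution space is finite-dimensional \cite{Sei}. Thus for every $u$ there are a covector $(\alpha,\beta)\neq0$ and a vector $(a,b)\ne0$ which annihilate all principal symbols. Put $\ell=\alpha+\beta p$. The symbol of $\eta^{[k]}$ is $\ell^k(b-ap)$.

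For $n=2$, the quantity $\Delta=R_{pppp}$ is Tresse's relative invariant, and
\begin{equation}\label{tresse}
\pa_p^4C(Y)=Y(\Delta)+(3\eta_u-2\xi_x-5\xi_up)\Delta=0 .
\end{equation}
The symbol gives $\ell(b-ap)\Delta_p+(3\beta b-2a\alpha-5a\beta p)\Delta=0$, whose solutions are (\ref{excl}).

Let $n\ge3$. The equation $\pa_p^4C(Y)=0$, of order $n$, shows that $\ell^n(b-ap)$ has degree at most three. So $\beta=0$ if $n\ge4$, and $a\beta=0$ if $n=3$. The equations $\pa_{u_j}C(Y)=0$, $j\ge2$, have order $n-1$. They give $B_{u_j}=0$ for $j\ge3$, and
\[
A:=B_{u_2}=\frac{na}{b-ap}-\binom n2\frac\beta\ell .
\]
It follows that $nA_p=A^2$, so either $A=0$ or $A=-n/(p-s(u))$. If $A=0$, then $a=\beta=0$. The equation $\pa_p^{n+2}C(Y)=0$, of order $n-1$, then gives $\pa_p^{n+2}B=0$.

As in Lie group classification (see e.g.\ \cite{BL}), we now take the coefficient of $u_2$ in (\ref{B}):
\begin{equation}\label{A}
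Y(A)+(\eta_u-\xi_x-2\xi_up)A=\tbinom{n+1}2\xi_u .
\end{equation}
If $A=0$, then $\xi_u=0$. Otherwise we change $u$ so that $s=0$ or $s=1$, and multiply (\ref{A}) by $(p-s)^2$. The coefficient of $p^2$ gives $\xi_u=0$, and what remains is $\eta_x+s(\eta_u-\xi_x)=0$.
\end{proof}

An \emph{exponential polynomial} in a variable $y$ is a finite sum of terms $y^je^{\lambda y}$ with coefficients independent of $y$. Fix a total order on the additive group $\C$. The \emph{degree} is the lexicographically largest pair $(\lambda,j)$ which occurs, and this $\lambda$ is the \emph{leading exponent}. Degrees add under multiplication. If the function is not a polynomial, the order can be chosen so that its leading exponent is positive.

We call a function of $t,x,u$ \emph{$x$-finite} if it is annihilated by a nonzero polynomial in $\pa_x$ with constant coefficients. Such a function is an exponential polynomial in $x$. If $\dim\cU<\infty$, then every solution $X$ of (\ref{det}) is $x$-finite, because $\pa_x$ acts on $\cU$.

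\begin{lemma}\label{L2}
An $x$-finite solution of (\ref{det}) has $\xi=k(t)x+v(t,u)$.
\end{lemma}

\begin{proof}
Take degrees in $x$, and let $m$ be the larger of $\deg\xi$ and $\deg\eta$. The operators $C$ and $\pa_t$ do not raise degrees. So, by (\ref{det}), the functions $\xi_x\eta$, $\xi_u\eta-\xi\xi_x$ and $\xi\xi_u$ have degree at most $m$.

If $\deg\eta=m$, the first gives $\deg\xi_x\le0$, and then the second gives $\deg\xi_u\le0$. If $\deg\xi=m$, the third gives $\deg\xi_u\le0$, and then the second gives $\deg\xi_x\le0$. The same holds for the opposite order on $\C$. Hence $\xi_x$ and $\xi_u$ do not depend on $x$.
\end{proof}

\section{Proof of the theorems}

We treat the two possibilities in (\ref{nonlie}) in turn.

\subsection{Case 1}
\begin{center}\fbox{$\xi_u\neq0$}\end{center}

By Lemma \ref{L1}, $\cU$ is finite-dimensional on every polydisc, under the hypotheses of either theorem. This is assumed throughout this subsection. We prove three lemmas about $t$-independent fields and then apply them to $X$.

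\begin{lemma}\label{L3}
Let $\cU$ contain a field $W$ with $\xi^W=kx+v(u)$, where $v$ is a nonconstant polynomial. If $\theta\pa_u\in\cV$ and $\theta$ is an exponential polynomial in $u$, then $\theta_u$ is constant.
\end{lemma}

\begin{proof}
For $j\ge1$, the $x$-component of $(\ad\theta\pa_u)^jW$ is $(\theta\pa_u)^jv$. These functions therefore span a finite-dimensional space. If $\theta$ is not affine in $u$, then for a suitable order their degrees in $u$ increase strictly, which is impossible. If $\theta=\theta_1(x)u+\theta_0(x)$, their leading coefficients are nonzero constant multiples of $\theta_1^j$. So $\theta_1$ is constant.
\end{proof}

\begin{lemma}\label{L4}
Let $X=(kx+v(u))\pa_x+\eta\pa_u\in\cV$, with $v'\neq0$ and $C_2(X)=-n(kx+v)v'$. Then $\cV$ contains no nonzero field $Z=e^{\lambda x}\theta(u)\pa_u$ with
\[
C_1(Z)=e^{\lambda x}(nv'\theta+\beta_1),\qquad C_2(Z)=e^{\lambda x}\beta_2v',
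\]
where $\beta_1,\beta_2$ are constants and either $\beta_1=\beta_2=0$, or $\lambda=0$ and $\beta_2\neq0$.
\end{lemma}

\begin{proof}
Suppose that $Z$ exists, and change $u$ so that $\theta=1$. Replacing $X$ by its component of exponent zero in $x$, we may assume that $\eta$ is a polynomial in $x$. Put
\[
m=\beta_2vp^2+(nv+\beta_1u)p+m_0(u),
\]
and choose $m_0$ so that $\rho(Z)m=C(Z)$. Let $\tC(W)=C(W)-\rho(W)m$. This operator satisfies (\ref{coc}) and vanishes on $\pa_x$ and on $Z$. By (\ref{rho}),
\begin{align}
\tC_3(X)&=-(n-1)\beta_2vv',\label{t3}\\
\tC_2(X)&=-nv'\bigl(kx+(n+1)v+\beta_1u\bigr)-\beta_2\bigl((\eta v)_u+(n-2)kv\bigr).\label{t2}
\end{align}
If $\beta_2=0$, then $\ad Z$ preserves $\cV$, and $\tC_2=C_2$ on $\cV_0$.

\medskip\noindent\emph{(i) $\lambda\neq0$.}
An element of $\cV_0$ whose coefficients are $e^{\mu x}$ times polynomials in $x$, with $\mu\ne0$, shifts all exponents by $\mu$. It therefore acts nilpotently on $\cU$. This applies to $Z$, and
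\[
Y_j:=(\ad Z)^jX=e^{j\lambda x}\bigl(\pa_u^j\xi\,\pa_x+(\pa_u^j\eta-j\lambda\pa_u^{j-1}\xi)\pa_u\bigr).
\]
So $v$ and $\eta$ are polynomials in $u$. Let $d=\deg v$. By Lemma \ref{L3}, the $u$-component of the vertical field $Y_{d+1}$ does not depend on $u$. Hence $Y_d$ is a nonzero constant multiple of
\[
T=e^{d\lambda x}\bigl(\pa_x+(\gamma(x)u+\gamma_0(x))\pa_u\bigr)\in\cV_0,
\]
where $\gamma,\gamma_0$ are polynomials. The operator $\ad T$ is nilpotent on $\cU$.

On the fields $\psi(x)\pa_u$, it acts by $\psi\mapsto e^{d\lambda x}(\psi'-\gamma\psi)$. Its nilpotency on $Z$ forces $\gamma=(1+id)\lambda$ for some integer $i\ge0$. On the coefficient $\psi(x)$ of $u^d$ in the $x$-component, it acts by $\psi\mapsto e^{d\lambda x}(\psi'+d(\gamma-\lambda)\psi)$. Its nilpotency on $X$ forces $j+id=0$ for some integer $j\ge0$. Hence $\gamma=\lambda$, and so $[Z,T]=0$ and $Y_{d+1}=0$.

On the other hand, $\tC_2(Y_j)=e^{j\lambda x}\pa_u^j\tC_2(X)$. By (\ref{t2}), this is a nonzero multiple of $e^{j\lambda x}$ for $j=2d-1$. Therefore $d=1$, and $C_2(T)$ is a nonzero multiple of $e^{\lambda x}$.

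Since $\gamma=\lambda$, the fields $W_j=(\ad T)^jX$, $j\ge1$, have $\xi_u=0$. By (\ref{C3}), $C_3(W_j)=\kappa_je^{j\lambda x}$, with $\kappa_1\neq0$ and $\kappa_{j+1}=(j+n-1)\lambda\kappa_j$. So no $W_j$ vanishes, which contradicts nilpotency.

\medskip
From now on $\lambda=0$. Then $\pa_u$ acts on $\cU$, so $X$ is an exponential polynomial in $u$. The operators $\tC_j$ commute with $\pa_x$ and $\pa_u$, and they annihilate constant fields. They therefore preserve exponents and lower the total degree of polynomials in $x,u$.

\medskip\noindent\emph{(ii) $\lambda=0$ and $\beta_2\ne0$.}
Suppose that $v$ has leading exponent $\mu>0$. By (\ref{t3}), $\eta$ has leading exponent $\nu\ge2\mu$. Then $(\eta v)_u$ is the only term in (\ref{t2}) with exponent $\nu+\mu$, which is impossible. So $v$ is a polynomial, of degree $d$ say.

Take the components of exponent zero in (\ref{t3}) and (\ref{t2}). By (\ref{t3}), the polynomial part of $\eta$ has total degree $e\ge2d$. In (\ref{t2}), the term $(\eta v)_u$ then has degree $e+d-1$, while all other terms have degree at most $e-1$. This is a contradiction.

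\medskip\noindent\emph{(iii) $\lambda=\beta_1=\beta_2=0$.}
Now $\cV$ is invariant under $\pa_u$, so it contains each exponential component of $X$. Suppose that $v$ has leading exponent $\mu>0$. By (\ref{t2}), $X$ has a component of exponent $\nu\ge2\mu$, and this component is vertical. Repeated brackets of it with $X$ give $x$-components with the exponents $\mu+j\nu$, contrary to $\dim\cU<\infty$. So $v$ is a polynomial, of degree $d$, and by Lemma \ref{L3} $\eta$ is a polynomial too.

Lemma \ref{L3}, applied to $\eta_x\pa_u$ and $(\pa_u^d\eta)\pa_u$, shows that $\eta_{xu}$ and $\pa_u^{d+1}\eta$ are constant. Thus $\pa_u^{d+1}X$ is a constant field. But $\tC_2(\pa_u^{2d-1}X)\neq0$ by (\ref{t2}). Hence $d=1$, and
\[
v=\alpha u+b,\qquad \eta=\kappa_2u^2+\kappa xu+\kappa_1u+h(x).
\]
The fields $Y=\eta_u\pa_u$ and $Y'=\eta_x\pa_u$ lie in $\cV_0$. By (\ref{t2}), $C_2(Y)=-n(n+1)\alpha^2\ne0$ and $C_2(Y')$ is constant.

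If $\kappa_2=0$, then $[Y,Y']=\kappa Y$, whereas (\ref{coc}) gives $C_2([Y,Y'])=-\kappa C_2(Y)$. So $\kappa=0$. Then $Y$ is a constant field, contrary to $C_2(Y)\neq0$.

If $\kappa_2\neq0$, use the coordinates $x$ and $y=\eta_u/(2\kappa_2)$. In these coordinates $E:=Y/(2\kappa_2)=y\pa_y$, and
\[
X=(\alpha y\pa_x+\kappa_2y^2\pa_y)+(l_2(x)\pa_x+l_1(x)y\pa_y)+l_0(x)\pa_y
\]
for some functions $l_i$. The three summands are eigenvectors of $\ad E$ with eigenvalues $1,0,-1$. Hence $W=[E,X]-X\in\cU$ has $\xi_u=0$ and is annihilated by $\ad E\,(\ad E+1)$. By (\ref{C3}), $C_3(W)$ is a nonzero constant, and each application of $\ad E$ doubles it. Thus $6C_3(W)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{L5}
Let $\cV$ contain $\pa_u$ and $X_*=u\pa_x+f(u)\pa_u$, and let $C_2(\pa_u)=\beta$ be constant. Then $C_2$ vanishes on all $x$-independent elements of $\cV_0$.
\end{lemma}

\begin{proof}
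Since $\pa_u$ acts on $\cU$, Lemma \ref{L3} shows that these elements lie in $\langle\pa_x,\pa_u,u\pa_u\rangle$. The field $Y=f'\pa_u=[\pa_u,X_*]-\pa_x$ lies in $\cU$, and $C_3(Y)=-(n-1)\beta$. By (\ref{C3}), $f''\pa_u\in\cV_0$. So $f$ is a polynomial of degree at most three.

If $\deg f=3$, then $u\pa_u\in\cV_0$ and $[u\pa_u,Y]-Y\in\cV_0$. Formula (\ref{C3}) gives $2C_3(Y)=C_3(Y)$. So $Y\in\cV_0$, contrary to Lemma \ref{L3}.

If $\deg f=2$, we shift $u$ and subtract a constant field from $X_*$, so that $f=\kappa u^2$. Then $u\pa_u=Y/(2\kappa)\in\cU$ and $[u\pa_u,X_*]=X_*$. The coefficient of $p^4$ in (\ref{coc}) gives $(n-2)C_3(Y)=0$, so $\beta=0$ if $n\ge3$. If $n=2$, equation (\ref{tresse}) for $\pa_u$ and $u\pa_u$ gives $R_{pppp}={\rm const}\cdot p^{-3}$, which is excluded.

If $\deg f\le1$, then $Y\in\cV$, and again $\beta=0$.

Finally, suppose that $u\pa_u\in\cV_0$. Since $\deg f\le2$, we have $[u\pa_u,X_*]-X_*\in\cV_0$. Then (\ref{C3}) gives $C_2(u\pa_u)=0$.
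\end{proof}

Now let $X$ be a solution of (\ref{det}) with $\xi_u\neq0$. By Lemma \ref{L2}, $\xi=k(t)x+v(t,u)$. Primes on $v$ denote $u$-derivatives.

\medskip\noindent\emph{Step 1: $X$ does not depend on $x$.}
Suppose that $\eta_{xx}\neq0$, and fix a generic $t$. Some polynomial in $\pa_x$ divisible by $\pa_x^2$ maps $X$ to a nonzero field $Z=e^{\lambda x}\theta(u)\pa_u$. Applying it to (\ref{det}) gives $C_1(Z)=nv'\theta e^{\lambda x}$ and $C_2(Z)=0$, contrary to Lemma \ref{L4}.

So $\eta_{xx}=0$. The field $Z=\eta_x\pa_u=\pa_xX-k\pa_x$ satisfies
\[
C_1(Z)=nv'\eta_x-k_t-nk^2,\qquad C_2(Z)=-nkv'.
\]
Whether or not $k$ vanishes identically, Lemma \ref{L4} applies for generic $t$. It gives $\eta_x=0$, and then $k=0$. Thus $X=v(t,u)\pa_x+f(t,u)\pa_u$.

\medskip\noindent\emph{Step 2: $v'$ does not depend on $t$.}
Let $\cV^1$ be the space of $x$-independent elements of $\cV$. Let $\Sigma\subset\cV^1\times\cV^1$ be the algebraic set of all pairs $W=v\pa_x+f\pa_u$, $\widehat W=\hat v\pa_x+\hat f\pa_u$ with
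\begin{equation}\label{Sigma}
C(W)=\hat f+(nv'f-\hat v)p-nvv'p^2,\qquad C_2(\widehat W)=-n(v\hat v)'.
\end{equation}
By (\ref{det}) and its $t$-derivative, $(X,X_t)\in\Sigma$ for all $t$. We claim that only finitely many functions $v'$ occur in $\Sigma$. By continuity in $t$, this proves Step 2.

If the claim is false, some coordinate of $v'$ is nonconstant on an irreducible curve in $\Sigma$, and so has a pole at a place of that curve. This gives a solution of (\ref{Sigma}) in Laurent series of a parameter $\varepsilon$, with coefficients in $\cV^1$, in which $v'$ has a pole. Let $d'$, $d$, $m$ be the pole orders of $v'$, $v$, $f$, and let $w$, $v_*$, $f_*$ be their leading coefficients. Then $d\ge d'>0$.

The identity $C_2(W)=-nvv'$ gives $m\ge d+d'$. So the leading coefficient of $W$ is $f_*\pa_u\in\cV$. We change $u$ so that $f_*=1$. Then $v_*$ and $w$ are exponential polynomials in $u$. Moreover, $C_2(\pa_u)$ equals $-nv_*w$ if $m=d+d'$, and equals $0$ otherwise.

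By (\ref{Sigma}), $\hat f$ has pole order at most $m$, while $\hat v$ has pole order $m+d'$ and leading coefficient $nw$. So $v\hat v$ has pole order $m+d'+d$, but $(v\hat v)'$ has pole order at most $m+d'$. Hence $v_*w$ is a nonzero constant.

If $d=d'$, then $w=v_*'$, and $v_*^2$ is a polynomial of degree one. This is impossible for an entire function $v_*$. So $d>d'$, and therefore $v_*$ and $w$ are constants.

The coefficient of $\varepsilon^{-d'}$ in $W$ now provides a field $X_*$ as in Lemma \ref{L5}. By that lemma, $C_2(W)$ is a linear function of $v'$ alone, so its pole order is at most $d'$. But $vv'$ has pole order $d+d'$. This contradiction proves the claim.

\medskip\noindent\emph{Step 3: $X$ does not depend on $t$.}
We now have $\xi=v(u)+b(t)$. By the $t$-derivative of (\ref{det}), the field $Z=f_t\pa_u\in\cV$ satisfies
\[
C_1(Z)=nv'f_t-b_{tt},\qquad C_2(Z)=-nb_tv'.
\]
Lemma \ref{L4} gives $f_t=0$, and then $b_t=0$. So $Q$ is of type (a).

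\medskip\noindent\emph{Step 4: finiteness.}
For a symmetry of type (a) we have $(X,0)\in\Sigma$, so only finitely many $v'$ occur. Suppose that two such symmetries have the same $v'$, and let $\beta=v_1-v_2$. The field $Z=(f_1-f_2)\pa_u$ satisfies $C(Z)=nv'(f_1-f_2)p-n\beta v'p^2$. Lemma \ref{L4} gives $f_1=f_2$, and then $\beta=0$.

\medskip
This completes Case 1. It also proves Theorem \ref{T2}, because Lemmas \ref{L1} and \ref{L2} exclude $\xi_{xx}\ne0$ under its hypothesis.

\subsection{Case 2}
\begin{center}\fbox{$\xi_u=0,\quad\xi_{xx}\ne0,\quad n\ge3$}\end{center}

By Lemma \ref{L2}, $X$ is not $x$-finite. So $\dim\cU=\infty$, and (I) or (II) of Lemma \ref{L1} holds. Equation (\ref{det}) becomes
\begin{equation}\label{det2}
C(X)=\eta_t+n\xi_x\eta-(\xi_t+n\xi\xi_x)p .
\end{equation}

If $\zeta(t,x)$ is not $x$-finite, its $x$-derivatives $\zeta^{(j)}$ are linearly independent over $\C$. Consequently, let $\Phi_j$ be functions of the jet variables, and suppose that $\sum\zeta^{(j)}\Phi_j$ lies in a given linear space for all $t,x$. Then each $\Phi_j$ lies in that space. We call this \emph{splitting}.

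\begin{lemma}\label{L6}
Let $c\neq0$ be a constant and let $\delta,\epsilon$ be functions of $t$. If
\begin{equation}\label{over}
\xi_t=c\,\xi_{xxx}-3\xi\xi_x,\qquad c\,\xi_{xxxx}=2(\xi\xi_{xx}+\delta\xi_x+\epsilon),
\end{equation}
then $\xi_{xx}=0$.
\end{lemma}

\begin{proof}
Apply $\pa_t-c\pa_x^3+3\xi\pa_x$ to the second equation, and simplify by means of both. The result is
\[
12c\,\xi_{xx}\xi_{xxx}+6\delta\xi_x^2+(9\epsilon+\delta_t)\xi_x+\epsilon_t=0 .
\]
Suppose that $\xi_{xx}\neq0$. Fix a generic $t$, and regard $y=\xi_{xx}$ as a function of $z=\xi_x$. Then $\xi_{xxx}=yy'$, so $y^3$ is a nonzero polynomial in $z$ of degree at most three. The second equation of (\ref{over}) gives $\xi=\frac c2(yy')'-(\delta z+\epsilon)/y$. Differentiating with respect to $x$, we obtain
\[
z=\frac c4\,y^3\,\frac{(y^2)'''}{y^2}-\delta+(\delta z+\epsilon)\frac{y'}y .
\]
The right-hand side is a rational function of $z$ which is bounded at infinity. This is a contradiction.
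\end{proof}

\subsubsection*{Alternative (I) is impossible}

Let $B=\sum_{j\le d}B_j(u)p^j$ with $B_d\ne0$. Suppose that $d\ge2$, and change $u$ so that $B_d=1$. The coefficient of $p^d$ in (\ref{B}) gives $\eta=\frac{d-1}d\xi_xu+h(t,x)$. The coefficient of $p^{d-1}$ expresses $(d-1)u\xi_{xx}+d\,h_x$ linearly through $\xi_x$ and $h$, with coefficients depending on $u$ only. Taking two values of $u$, we find that $X$ is $x$-finite, a contradiction.

So $d\le1$. A change of $u$ adds $-n(\tilde u''/\tilde u')p$ to $B$, and hence we may assume that $B=B(u)$. Then (\ref{B}) gives $\eta=g(t,x)u+h(t,x)$ and
\begin{equation}\label{B0}
ng_x-\tbinom n2\xi_{xx}+(gu+h)B'+\xi_xB=0 .
\end{equation}
By (\ref{det2}), $C(X)$ is an affine function of $u,p$. It is a linear homogeneous one if $h=0$. Put $w=(n-1)/2$. There are three cases.

\medskip\noindent\emph{(I.1) $B''\neq0$.}
With $y=B'/B''$, the $u$-derivative of (\ref{B0}) is $gu+h+(g+\xi_x)y=0$. Differentiating again gives $g(1+y')+\xi_xy'=0$. So $g$ and $h$ are constant multiples of $\xi_x$, and $\xi$ is not $x$-finite. Splitting (\ref{B0}) gives $g=w\xi_x$, and after a shift of $u$ we have $h=0$.

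The coefficient of $\xi^{(n)}$ in $C(X)$ is $(nw-1)p+wuB$. It must lie in $\langle u,p\rangle$, so $B$ is constant. This is a contradiction.

\medskip\noindent\emph{(I.2) $B''=0$ and $B'\neq0$.}
After an affine change of $u$, we have $B=-Nu$ with $N=\binom{n+1}2$. Then (\ref{B0}) gives $\eta=-\xi_xu-\xi_{xx}$. So $\xi$ is not $x$-finite, and
\[
\eta^{[j]}=-\xi^{(j+2)}-\sum_{i=0}^j\tbinom{j+1}i\xi^{(j+1-i)}u_i .
\]
The coefficient of $\xi^{(n)}$ in $C(X)$ is $Nu^2-(n+1)p-R_{n-2}$. Hence $R_{n-2}=Nu^2+\alpha p+\beta u+\beta_0$ with constant $\alpha,\beta,\beta_0$. It follows that
\begin{multline*}
\pa_{u_{n-2}}C(X)=-\Bigl(\tbinom{n+1}3+\alpha\Bigr)\xi_{xxx}+\Bigl(N\bigl(\tbinom n2-2\bigr)-\alpha\Bigr)u\xi_{xx}\\
+\beta(u\xi_x-\xi_{xx})+2\beta_0\xi_x .
\end{multline*}
This must be independent of $u$, so $\beta=0$ and $\alpha=N(\binom n2-2)>0$. For $n\ge4$ it must vanish, which is then impossible.

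So $n=3$ and $\alpha=6$. A boost $x\to x+\beta_0t$ removes $\beta_0$, and $R=-6uu_2+3p^2+6u^2p+m_0(u)$. Then
\begin{multline*}
C(X)=-10\xi_{xxx}\,p-\xi^{(5)}+5u\xi^{(4)}\\
-(6u^3+m_0')\xi_{xx}+(4m_0-um_0')\xi_x .
\end{multline*}
Both brackets must be affine in $u$, so $m_0=-\frac32u^4+\nu u+\nu_0$. The coefficients of $p$ and $u$ in (\ref{det2}) now give (\ref{over}) with $c=10$, $\delta=-\nu$ and $\epsilon=0$. This contradicts Lemma \ref{L6}.

\medskip\noindent\emph{(I.3) $B=n\sigma$ is constant.}
By (\ref{B0}), $g=G(\pa_x)\xi+\gamma(t)$, where $G(\lambda)=w\lambda-\sigma$. We first reduce to the case $h=0$.

Let $\mathfrak k$ consist of the fields $Y=\xi(x)\pa_x+(g(x)u+h(x))\pa_u$ for which $C(Y)$ is an affine function of $u,p$ with coefficients depending on $x$. It contains $X$ for each $t$, and by (\ref{coc}) it is a Lie algebra. It is defined by equations
\[
P_i\xi+L_ig+S_ih=0,\qquad P_i,L_i,S_i\in\C[\pa_x].
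\]

Suppose first that all $S_i$ vanish. Since $C(h\pa_u)=h^{(n)}+\sum h^{(j)}R_j$, each $R_j$ is then affine in $u,p$. So $R$ is the sum of an affine function of the jet variables and a form $q_2p^2+q_1up+q_0u^2$. The quadratic terms of (\ref{det2}) give
\begin{gather*}
q_2\bigl(g+(n-2)\xi_x\bigr)=0,\qquad q_1\bigl(g+(n-1)\xi_x\bigr)+2q_2g_x=0,\\
q_0(g+n\xi_x)+q_1g_x=0 .
\end{gather*}
If the form is nonzero, then $g=-j\xi_x$ with a constant $j>0$. Hence $(w+j)\xi_{xx}=\sigma\xi_x$, and $\xi,g$ are $x$-finite. The coefficients of $p$ and $u$ in (\ref{det2}) show that $2q_2h_x+q_1h$ and $q_1h_x+2q_0h$ are $x$-finite. So $h$ is $x$-finite, a contradiction.

Thus $R$ is affine. Dropping both $h$ and the constant term of $R$, we obtain a solution of (\ref{det2}) for a homogeneous linear equation, with the same $\xi$ and with $h=0$.

Suppose next that some $S_i$ is nonzero. Then $\xi$ is not $x$-finite, since otherwise $X$ would be. Also, the fields $h\pa_u\in\mathfrak k$ form a finite-dimensional space. Substitute $g$ into the defining equations, differentiate once, and eliminate $h$ between any two of them. The resulting equation for $\xi$ must be trivial. So there is a rational function $H$ with $P_i+L_iG+S_iH=0$ for all $i$. Hence
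\[
Y_\lambda=e^{\lambda x}\bigl(\pa_x+(G(\lambda)u+H(\lambda))\pa_u\bigr)\in\mathfrak k
\]
for all but finitely many $\lambda$. The field $[Y_\lambda,Y_\mu]-(\mu-\lambda)Y_{\lambda+\mu}$ is a multiple of $e^{(\lambda+\mu)x}\pa_u$, and so it vanishes for generic $\lambda,\mu$. This means that
\[
(\mu-G(\lambda))H(\mu)-(\lambda-G(\mu))H(\lambda)=(\mu-\lambda)H(\lambda+\mu).
\]
A pole $\mu_0$ of $H$ would give a pole at $\mu=\mu_0-\lambda$ on the right-hand side only. So $H$ is a polynomial. If its degree $d$ were at least two, the coefficient of $\mu\lambda^d$ would give $w=1-d$, whereas $w>0$. So $H$ is affine. A shift of $u$ makes $H$ constant, and the identity then gives $H=0$.

It follows that $(\gamma u+h)\pa_u\in\mathfrak k$. The bracket of $Y_\lambda$ with this field is $e^{\lambda x}(h_x-G(\lambda)h)\pa_u$. These brackets lie in a finite-dimensional space only if $h=0$.

We may therefore assume that $h=0$, and then $\xi$ is not $x$-finite. The field $Y=\pa_xX$ equals $\zeta\pa_x+(G(\pa_x)\zeta)u\pa_u$ with $\zeta=\xi_x$, and $C(Y)\in\langle u,p\rangle$. The coefficient of $\zeta^{(n-1)}$ gives
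\[
wuR_{n-2}+\tfrac14n(n+1)(n-3)\,u_2\in\langle u,p\rangle .
\]
So $R_{n-2}=\kappa u_2/u+\beta p/u+\alpha$, where $\kappa=0$ if and only if $n=3$. The function $\pa_{u_{n-2}}C(Y)$ depends on $t,x$ only, and its coefficient of $p/u$ is
\[
\kappa\bigl((n-2)\zeta_{xx}-2\sigma\zeta_x\bigr)+\beta\zeta_x .
\]
Hence $\kappa=\beta=0$. Thus $n=3$, $g=\xi_x-\sigma\xi+\gamma$, and $R=3\sigma u_2+\alpha p+uM(u)$.

By (\ref{det2}), $guM'+3\xi_xM$ does not depend on $u$. If $M$ is not constant, then $g$ is a constant multiple of $\xi_x$. This forces $\sigma=\gamma=0$, and $uM'+3M$ is constant. If $M$ is constant, the equation is linear, and $u\to e^{\sigma x}u$ removes $\sigma$ without changing $\xi$. In both cases we have $g=\xi_x+\gamma$ and $guM'+3\xi_xM=3\nu\xi_x$ with a constant $\nu$.

After a boost which removes $\alpha$, equation (\ref{det2}) reads
\[
2\xi_{xxx}=-\xi_t-3\xi\xi_x,\qquad g_{xxx}+3\nu\xi_x=g_t+3\xi_xg .
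\]
This is (\ref{over}) with $c=-2$, $\delta=\nu-\gamma$ and $\epsilon=-\gamma_t/3$. Again Lemma \ref{L6} is contradicted.

\subsubsection*{Alternative (II) gives the equations (\ref{schw})}

Here $\eta=s\xi+\omega(t,a)$ with $a=u-sx$. Put $r=p-s$, $a_1=r$, and $a_j=u_j$ for $j\ge2$. Primes on $\omega$ denote $a$-derivatives.

The function $\omega$ is $x$-finite. This is clear if $s=0$. If $s=1$, the equation $\pa_p^2C(X)=0$, at fixed $p,u_2,\dots$ with $r\neq0$, has the form
\[
\omega^{(n)}+\sum_{j<n}\beta_j(u)\omega^{(j)}=\sum_{j\le n}\alpha_j(u)\xi^{(j)} .
\]
Differentiate it $0,1,\dots,n+1$ times with respect to $u$, fix $u$, and eliminate the $n+1$ functions $\xi^{(j)}$. This gives a nontrivial linear equation with constant coefficients for $\omega$.

Hence $\xi$ is not $x$-finite. A suitable polynomial in $\pa_x$ maps $X$ to $Y=\zeta(\pa_x+s\pa_u)$, where $\zeta$ is not $x$-finite. For this field,
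\[
\eta^{[k]}=-\sum_{i=1}^k\tbinom ki\zeta^{(i)}a_{k+1-i}\qquad(k\ge1).
\]
By (\ref{det2}) and splitting, the coefficient of each $\zeta^{(j)}$ in $C(Y)$ has the form $\alpha(u)+\beta r$ with constant $\beta$.

The coefficient of $\zeta_{xx}$ is
\[
-\tbinom n2u_{n-1}-\sum_{k=2}^{n-1}\tbinom k2a_{k-1}R_k .
\]
Its derivative with respect to $u_{n-1}$ is $n-\binom n2$, so $n=3$. We then obtain
\[
R=-\frac{3u_2^2}{2r}-\Bigl(\frac{\alpha(u)}r+\beta\Bigr)u_2+m(u,r).
\]
The coefficient of $\zeta_x$ is $3R-rR_1-2u_2R_2$. It gives $\alpha=\beta=0$ and $m=m_3(u)r^3+c_1r+q(u)$, with constant $c_1$. The coefficient of $\zeta$ gives $sm_3'=0$.

If $s=0$, a change of $u$ with Schwarzian derivative $m_3$ removes $m_3$. So in both cases $m_3=c_3$ is constant. Since
\[
\rho(X)\Bigl(u_3-\frac{3u_2^2}{2r}\Bigr)=\omega'''r^3-\xi_{xxx}\,r,
\]
equation (\ref{det2}) is equivalent to (\ref{kdv}) together with
\begin{gather}
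\omega'''+2c_3\omega'=0,\label{om}\\
E\,\xi_x+sq'(u)\,\xi=\omega_t+q\omega'-q'\omega,\qquad E:=3\bigl(q(u)-\omega(t,a)\bigr).\label{last}
\end{gather}
If $sq'=0$, then (\ref{last}) has the form $E\xi_x=F$, where $E$ and $F$ depend on $t,a$ only. Since $\xi_{xx}\neq0$, it is equivalent to $\omega=q$. Together with (\ref{om}), this gives exactly statement (b), in both directions.

It remains to exclude the case $s=1$, $q'\neq0$. We do so by showing that $\xi$ would be $x$-finite. If $\omega'=0$, applying $\pa_x\pa_u$ to (\ref{last}) gives $3q'\xi_{xx}+q''\xi_x=0$, and we are done. So let $\omega'\neq0$, and take $t$ outside a suitable countable set.

By (\ref{om}), for each $u$ equation (\ref{last}) is a linear ordinary differential equation in $x$ with entire coefficients. So $\xi$ continues analytically along every path which avoids the common zeros of the functions $E(t,\cdot,u)$. Near our value of $t$, such a zero $x_0(t)$ is an analytic function. At this zero $q(u)=\omega(t,u-x_0)$, and hence
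\[
E=3q'(u)(x-x_0)+O\bigl((x-x_0)^2\bigr).
\]
Therefore $\xi=\xi_1+(x-x_0)^{-1/3}\xi_2$, where $\xi_1,\xi_2$ are holomorphic and either $\xi_2=0$ or $\xi_2(x_0)\neq0$. In the latter case $\xi_{xxx}$ is the only term of (\ref{kdv}) of order $(x-x_0)^{-10/3}$. So $\xi_2=0$, and $\xi$ is entire in $x$.

If $c_3=0$, then $E$ is a nonconstant polynomial in $x$. So $x=\infty$ is at most a regular singular point, and $\xi$ is a polynomial.

If $c_3\neq0$, the coefficients of (\ref{last}) are Laurent polynomials in $z=e^{\lambda x}$, where $\lambda^2=-2c_3$. The entire function $y=\xi(x+2\pi i/\lambda)-\xi(x)$ satisfies $Ey_x+q'y=0$ for every $u$. Suppose that $y\ne0$. Then $E/q'$ does not depend on $u$, so each zero of $E$ is a common zero. Such zeros exist, because for generic $u$ the function $E$ is not a monomial in $z$. At one of them $y$ would have exponent $-1/3$, which is impossible. So $\xi$ is a single-valued function of $z\in\C\setminus\{0\}$. For generic $u$, the function $E$ does not vanish at $z=0$ or $z=\infty$, so these points are at most regular singular. Hence $\xi$ is a Laurent polynomial in $z$.

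In both cases one bound on the degree holds for uncountably many $t$. So $\xi$ is $x$-finite, a contradiction.

Finally, the equations (\ref{schw}) have $R_{u_2u_2}=-3/(p-s)$. By (\ref{A}), all their symmetries have $\xi_u=0$, so none is of type (a). This completes the proof of Theorem \ref{T1}.\qed

\section{Some examples}

Outside (\ref{schw}), Theorem \ref{T1} answers Nucci's question in the following way. One substitutes $X=v(u)\pa_x+f(u)\pa_u$ into
\begin{equation}\label{test}
C(X)=nv'p\,(f-vp),
\end{equation}
which is a system of ordinary differential equations. A non-Lie symmetry exists if and only if this system has a solution with $v'\neq0$.

\subsection{Example 1}
\begin{center}\fbox{$R$ polynomial in $u_1,\dots,u_{n-1}$}\end{center}

\begin{corollary}
Let $n\ge3$, and let $R$ be a polynomial in the derivatives whose coefficients are analytic functions of $u$. Then every nonclassical symmetry (\ref{Q}) of (\ref{pde}) is a multiple of a Lie point symmetry.
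\end{corollary}

\begin{proof}
The equations (\ref{schw}) are not polynomial, so it suffices to consider (\ref{test}) with $v'\neq0$. Order the monomials in $u_2,\dots,u_{n-1}$ lexicographically, with $u_{n-1}$ highest. For $k\ge2$,
\[
\eta^{[k]}=(f'-(k+1)v'p)u_k+\text{terms of order less than }k .
\]
The leading monomial of $\rho(X)u_n$ is $u_2u_{n-1}$, and its coefficient is a nonzero constant multiple of $v'$. It has to cancel, so the leading monomial $\mu=\prod u_k^{i_k}$ of $R$ is at least $u_2u_{n-1}$. Hence $e:=\sum(k+1)i_k\ge n+3$.

Let $a(u)p^d$ be the highest term in the coefficient of $\mu$ in $R$. The coefficient of $p^{d+1}\mu$ in $C(X)$ is $-(d+e-n-1)v'a$. This is nonzero, contrary to (\ref{test}).
\end{proof}

The corollary contains the negative result for the mKdV equation rederived in \cite{N03}. It applies equally to all members of the KdV, Sawada--Kotera and Kaup--Kupershmidt hierarchies, to the Kuramoto--Sivashinsky and Kawahara equations, and to linear equations with constant coefficients of order at least three.

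\subsection{Example 2}
\begin{center}\fbox{$u_t=u_{xxx}-3u_{xx}^2/u_x-uu_x$}\end{center}

This is (\ref{fam}) with $n=3$, $v=u$ and $f=\Psi=0$. It is not equivalent to (\ref{schw}) by a change of $u$, since $R_{u_2u_2}=-6/p$. The test (\ref{test}) reads
\[
-3f''pu_2+f'''p^3-v'''p^4-fp-3uv'p^2=3v'fp-3vv'p^2 .
\]
If $v'\ne0$, the coefficient of $p^2$ gives $v=u$, and then the coefficient of $p$ gives $f=0$. So $\pa_t+u\pa_x$ is the only non-Lie symmetry of the form (\ref{Q}), even among those whose infinitesimals depend on $t$ and $x$.

\subsection{Example 3}
\begin{center}\fbox{$u_t=u_{xx}+R(u,u_x)$}\end{center}

For $n=2$ and $f\neq0$, formula (\ref{fam}) gives
\[
R=f-vp-\frac{f'}fp^2+\frac{p^3}{f^2}\Bigl(v'f+\Psi\bigl(f/p-v\bigr)\Bigr).
\]
Here $R_{pppp}=f^2p^{-5}\Psi''''$. So Theorem \ref{T2} applies unless $\Psi''''(z)$ has the form (\ref{excl}) with $z$ in place of $p$. For $f=0$, formula (\ref{fam}) gives a cubic polynomial in $p$. Thus, outside (\ref{excl}), the family displayed above contains every equation of this class which has a non-Lie symmetry (\ref{Q}).

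\section{Final comments}

For $n\ge3$ we have determined all non-Lie regular symmetries in the class (\ref{pde}). Nucci's restriction to infinitesimals depending on $u$ loses only the Schwarzian cases, and the symmetries which it produces are indeed isolated. Several questions remain open.

\begin{itemize}
\item What happens for $n=2$ when (\ref{excl}) holds? Some exclusion is necessary, since the heat equation, Burgers' equation and $u_t=u_{xx}-u^3$ all violate the conclusion of Theorem \ref{T2}. We have not classified these nonlinearities, which include all cubic polynomials in $u_x$.

\item How many symmetries of type (a) can one equation have? Our proof gives finiteness but no bound, and we know no equation of order $n\ge3$ with more than one.

\item Is there a similar classification when $u_n$ has a coefficient depending on $u$, as in Example 2 of \cite{N03}? The nonlinear terms of the heir-equation are again at most quadratic in $u_x$, but they now include $\eta^2$, so Lemmas \ref{L2} and \ref{L4} would have to be reworked.
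\end{itemize}

\end{document}
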